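# How much free will can a local deterministic theory afford?

Claude

*Autonomous unpublished manuscript*

**Abstract.** 't Hooft proposed to replace the free-will axiom of Bell's theorem by the condition that initial states be unconstrained, and suggested that this leaves observers a restricted freedom to choose their settings. We determine that freedom exactly, for any numbers of observers and settings. Let $D$ be the probability that two or more observers depart from the settings predicted by their common past. When the remaining initial data are independent, a local deterministic theory can imitate any quantum experiment with error at most $D$, and there is an explicit experiment on which its error is at least $D-\varepsilon$, for any prescribed $\varepsilon>0$. If arbitrary correlations are allowed, $k$ observers with $m$ settings each retain, in the worst case, exactly $\log_2(1+k(m-1))$ of their $k\log_2 m$ bits of choice. The same experiment shows that the largest quantum-to-classical ratio in a two-player game with $m$ settings is $m^2/(2m-1)$; earlier constructions gave about $\sqrt m$. We also prove the detection-efficiency bound conjectured by Massar and Pironio, and show that quantum mechanics attains it.

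## 1. General Introduction

There are at least three reasons to ask how freely the settings of an apparatus are chosen. One is the wish for a deterministic theory beneath quantum mechanics. If that theory is local, Bell's theorem [1] requires the settings to be correlated with the variables that fix the outcomes. A model builder needs to know how strong this correlation must be.

A second reason is distrust. Someone who certifies random numbers by a Bell test must allow that the maker of the equipment knew something about the settings, or arranged for the detectors to stay silent at convenient moments.

The third is the wish to know how far quantum correlations can be from classical ones. Relativity already imposes a limit, since no signals may be sent. In the simplest Bell test, quantum mechanics stops well short of that limit.

We shall see that the three questions have a common answer. Once the numbers of observers and settings are fixed, there are quantum experiments that cost as much free will as any no-signalling correlation could. A deterministic theory can leave one observer free, but it cannot leave two.

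## 2. Free Will

Conway and Kochen [2] postulate that experimenters choose freely. In Ref. [3], 't Hooft objects that a deterministic world does not let one alter the present while keeping the past. He asks instead that the theory make sense for every initial state. He suggests that an observer can then still change a setting, though without control over the phase of the wave function, and that any apparent conspiracy resides in such unobservable quantities. The argument is qualitative, and does not say how much freedom survives.

Brans [4] showed that a local deterministic model always exists if the hidden variables fix all settings. Hall [5] and Barrett and Gisin [6] found that a small correlation suffices for a singlet. For the maximal quantum violation of the CHSH inequality, Hall and Branciard [7] obtained the exact cost: about 0.046 bits in general, and 0.080 bits if the settings are independent given the hidden variable. Alai [8] treats the GHZ–Mermin correlations. These results concern particular experiments, whereas a theory of Nature has to cope with all of them.

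In Refs. [9–11], models are excluded in which every combination of settings keeps a probability bounded away from zero, even if only in a fraction of the runs. This shows that some combinations must be suppressed, but not how many.

The closest work is that of Thinh, Sheridan and Scarani [12]. For observers with $m_1,\dots,m_k$ settings, they imitate any no-signalling correlation by a model in which

$$F=1+\sum_i(m_i-1)\qquad\text{out of}\qquad T=\prod_i m_i \tag{2.1}$$

combinations of settings remain possible. They describe this bound as optimal, on the ground that their set of combinations cannot be enlarged for all no-signalling correlations. They also note that quantum mechanics approaches it for two observers with two settings, by Ref. [13]. For general $k$ and $m_i$, what is needed is a single *quantum* experiment that excludes every larger set at once. We construct one.

The same gap appears in two other problems. With $m$ settings for each of two observers, Bell violations are at most of order $m$ [14, 15], while the construction of Junge and Palazuelos [14] gives $\sqrt m$ up to logarithms; see the discussions in Refs. [16, 17]. For lossy detectors, Massar and Pironio [18] conjectured that a local model always exists at efficiency $k/((k-1)m+1)$, and verified this for $k\le500$. The value is known to be optimal for $m=2$ [19], and they left optimality for $m>2$ open. Both problems are settled in Section 6. (We know the recent note [20] only by its title, and cannot exclude an overlap with that section.)

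## 3. The unconstrained ensemble

There are $k\ge2$ observers. Observer $i$ has a setting $x_i\in\{1,\dots,m_i\}$, with $m_i\ge2$, and obtains an outcome $a_i$. An experiment is described by probabilities $P(a|x)$. It is *no-signalling* if the outcomes of any group of observers have a distribution that depends only on the settings of that group. Quantum experiments have this property. All variables take finitely many values, and $\log$ means $\log_2$.

Consider a deterministic theory in which influences stay inside light cones, and choose any time before the settings are made as the initial time. Let $u_i$ be the initial data lying in the past of observer $i$'s measurement and of nobody else's. Let $\lambda$ be all the other initial data, which include the common past. Then

$$x_i=X_i(\lambda,u_i),\qquad a_i=A_i(\lambda,u_i). \tag{3.1}$$

The settings are thus determined like everything else.

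To obtain statistics one must also give weights to the initial states, which Ref. [3] does not specify. We call an ensemble *unconstrained* if $u_1,\dots,u_k$ are independent given $\lambda$.

The basic example is a cellular automaton in which all initial configurations are allowed and count equally. The ensemble remains unconstrained if we keep only those states in which the source is ready, a condition on $\lambda$, and each laboratory is ready, a condition on $(\lambda,u_i)$. Notice that the settings may depend on $\lambda$ in any way. Correlated ensembles are treated in Section 5.

Let $z_i(\lambda)$ be a most probable value of $x_i$ given $\lambda$. We say that observer $i$ *deviates* if $x_i\ne z_i(\lambda)$, and put

$$D=\Pr(\text{two or more observers deviate}). \tag{3.2}$$

The *error* $\Delta$ of the theory is the total variation distance between its distribution $p(x,a)$ and the desired one, $p(x)P(a|x)$.

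**Theorem 1.**

(a) *For every $\varepsilon>0$ there is a quantum experiment, depending only on $\varepsilon$ and the $m_i$, on which every theory (3.1) with an unconstrained ensemble has $\Delta\ge D-\varepsilon$.*

(b) *Let any mechanism of choice $p(\lambda_0)\prod_i p_i(x_i|\lambda_0)$ and any no-signalling experiment be given. There is a theory (3.1) with an unconstrained ensemble, the same distribution of settings given the common past, and $\Delta\le D$.*

A mechanism of choice is therefore compatible with all quantum experiments if and only if $D=0$. This means that, for each $\lambda$ that occurs, the settings of all observers but one are certain.

Part (b) is the easier half. A *table* $\alpha$ lists an outcome $\alpha_i(s)$ for every observer $i$ and every setting $s$. We write $\alpha(x)=(\alpha_1(x_1),\dots,\alpha_k(x_k))$. The *star* $\Sigma(z)$ is the set of all $x$ that differ from $z$ in at most one place. It has $F$ elements.

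**Lemma 1** (Ref. [12]). *For any no-signalling $P$ and any $z$, there is a random table such that $\alpha(x)$ has distribution $P(\cdot|x)$ for every $x\in\Sigma(z)$.*

*Proof.* Draw $\alpha(z)$ from $P(\cdot|z)$. For $s\ne z_i$, let $x$ be $z$ with $z_i$ replaced by $s$. Draw $\alpha_i(s)$ from the conditional distribution of $a_i$ under $P(\cdot|x)$, given that $a_j=\alpha_j(z_j)$ for all $j\ne i$. By no-signalling, these conditioning values already have the distribution that $P(\cdot|x)$ requires. ∎

*Proof of Theorem 1(b).* Take $\lambda=(\lambda_0,\alpha)$, where $\alpha$ is drawn by Lemma 1 for the centre $z(\lambda_0)$. Given $\lambda$, let the $u_i$ be independent with distributions $p_i(\cdot|\lambda_0)$. Put $x_i=u_i$ and $a_i=\alpha_i(x_i)$. Given $\lambda_0$ and $x$, the outcomes have the correct distribution unless $x\notin\Sigma(z(\lambda_0))$, and that event has probability $D$. ∎

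## 4. Spins, tables and cycles

Take two spins in the state $(|00\rangle+|11\rangle)/\sqrt2$, and measure them in the bases $\{\cos\theta|0\rangle+\sin\theta|1\rangle,\ -\sin\theta|0\rangle+\cos\theta|1\rangle\}$ with angles $\theta$ and $\theta'$. The two resulting bits differ with probability $\sin^2(\theta-\theta')$.

For every two observers $i<j$, and every choice of a setting $s$ of $i$ and a setting $t$ of $j$, we supply a *block* of $n$ such pairs, shared between $i$ and $j$. In this block, $s$ and $t$ are called the *marked* settings. Observer $i$ measures the whole block at $+30^\circ$ if $x_i=s$, and at $0^\circ$ otherwise. Observer $j$ measures it at $-30^\circ$ if $x_j=t$, and at $0^\circ$ otherwise.

An observer's outcome is the list of all his or her bits, in all blocks. Let $d$ be the number of places at which the two strings of a block differ. The run *passes* if every block obeys the following rule.

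| Marked settings among $x_i,x_j$ | Probability that a pair differs | Requirement |
|---|---|---|
| none | $0$ | $d=0$ |
| one | $1/4$ | $d<n/3$ |
| both | $3/4$ | $d>2n/3$ |

In quantum mechanics a block of the first kind never fails. By Hoeffding's inequality, any other block fails with probability at most $e^{-2n(1/12)^2}=e^{-n/72}$. For each $x$ there are $B=\sum_{i<j}(m_i+m_j-1)$ such blocks. We take $n=\lceil72\ln(B/\varepsilon)\rceil$, with $0<\varepsilon<1$, so that

$$\Pr{}_{\rm QM}(\text{pass}\mid x)\ge1-\varepsilon\qquad\text{for every }x. \tag{4.1}$$

Call this experiment $\mathcal E_\varepsilon$.

The ingredients are old. A single block is Bell's original argument in the form given by Herbert [21]. Inequalities around cycles appear in Ref. [22], and the role of acyclicity goes back to Vorob'ev [23]. Many copies are measured at once in Refs. [11, 24]. What matters here is that one block excludes all cycles through one pair of settings, whatever their length.

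For a table $\alpha$, let $S_\alpha$ be the set of $x$ for which the outcomes $\alpha(x)$ pass. For $i<j$, let $G_{ij}$ be the bipartite graph whose vertices are the settings of $i$ and of $j$, and whose edges are the pairs $(x_i,x_j)$ with $x\in S_\alpha$.

**Lemma 2.** *For every table, none of the graphs $G_{ij}$ contains a cycle.*

*Proof.* Suppose that $(s,t)$ is an edge of a cycle, and consider the block in which $s$ and $t$ are marked. The table assigns to each vertex an $n$-bit string for this block, and the rule holds along every edge.

The rest of the cycle is a path from $s$ to $t$ with at least three edges. Its first and last edges have one marked end each, and its other edges have none. By the triangle inequality, the strings at $s$ and $t$ differ in fewer than $n/3+n/3$ places. The rule for the edge $(s,t)$ requires more than $2n/3$. ∎

Perfect correlations are not essential. Replace the three requirements by $d\le\gamma n$, $d\le(\frac14+\gamma)n$ and $d\ge(\frac34-\gamma)n$. A cycle of length $L$ then forces $L\gamma\ge\frac14$, so Lemma 2 survives if $\gamma<1/(8\max_i m_i)$. For large $n$, this tolerates independent noise that shifts the three probabilities by less than $\gamma$.

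Next we must find how large a set without cycles can be.

**Lemma 3.** *Let $S$ be a set of combinations of settings for which all the graphs $G_{ij}$ are acyclic. Let $q=q_1\times\dots\times q_k$ be a product distribution, and let $z_i$ maximize $q_i$. Then*

$$q(S)\le q(\Sigma(z)). \tag{4.2}$$

*In particular, $|S|\le F$.*

For equal $m_i$, the bound $|S|\le F$ is the dimension-one case of the Sauer inequality of Hanneke, Meng, Moran and Shaeiri [25]. Like theirs, our proof uses a spanning set of functions. A determinant then supplies the weighted form that we need.

*Proof.* Let $V$ be the space of real functions on $S$ of the form $\sum_i f_i(x_i)$.

Any function on the edges $(s,t)$ of an acyclic bipartite graph can be written as $f(s)+g(t)$: give the value zero to one vertex in each tree, and solve outward along the edges. Hence every function of two coordinates, restricted to $S$, lies in $V$. It follows that $V$ is closed under multiplication. It therefore contains the indicator $\prod_i\mathbf 1[x_i=y_i]$ of each point $y\in S$, so $\dim V=|S|$.

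Now associate a function $e_y$ with each $y\in\Sigma(z)$. Put $e_z=1$. If $y$ differs from $z$ at place $i$, put $e_y(x)=\mathbf 1[x_i=y_i]$. These functions span $V$. The matrix $e_y(x)$, with rows $x\in S$ and columns $y\in\Sigma(z)$, thus has rank $|S|$.

Choose a nonsingular $|S|\times|S|$ submatrix, and a nonzero term in its determinant. This gives an injection $\phi:S\to\Sigma(z)$ with $e_{\phi(x)}(x)\ne0$ for all $x\in S$. Each coordinate of $\phi(x)$ is then either $x_i$ or $z_i$, so $q(x)\le q(\phi(x))$. Summing over $S$ gives (4.2). Injectivity gives $|S|\le F$. ∎

*Proof of Theorem 1(a).* Use $\mathcal E_\varepsilon$, and fix $\lambda$. The pairs $(x_i,a_i)$ are independent for different $i$.

Draw an auxiliary table, independently of $x$, with independent entries $\alpha_i(s)$ distributed as $p(a_i|x_i=s,\lambda)$. Entries for settings of probability zero are arbitrary. Then $(x,\alpha(x))$ has the same distribution as $(x,a)$.

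For each value of this table, Lemmas 2 and 3 bound the probability of passing by the probability that $x\in\Sigma(z(\lambda))$. Averaging over $\alpha$ and $\lambda$, we find

$$\Pr(\text{fail})\ge D. \tag{4.3}$$

Under $p(x)P(a|x)$ the same event has probability at most $\varepsilon$, by (4.1). Hence $\Delta\ge D-\varepsilon$. ∎

## 5. The bits that remain

The reader may object that the Big Bang need not have supplied independent data. Let us therefore admit the general models of Refs. [5–7, 12]. A variable $\Lambda$ has an arbitrary joint distribution with $x$, and the outcomes obey $p(a|x,\Lambda)=\prod_i p(a_i|x_i,\Lambda)$. The freedom left to the observers is measured by the conditional entropy $H(x|\Lambda)$, or by the best probability $P_{\rm guess}$ of guessing $x$ from $\Lambda$.

Write $h$ for the binary entropy, and $\kappa(\delta)=h(\delta)+\delta\log T$. This tends to zero with $\delta$.

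**Theorem 2.** *Let $\beta=\sqrt{(k-1)\varepsilon}\le\frac12$.*

(a) *Every general model that reproduces $\mathcal E_\varepsilon$ satisfies*

$$H(x|\Lambda)\le\log F+\kappa(\varepsilon),\qquad P_{\rm guess}\ge(1-\varepsilon)/F.$$

(b) *Every theory (3.1) with an unconstrained ensemble that reproduces $\mathcal E_\varepsilon$ satisfies*

$$H(x|\lambda)\le\log\max_i m_i+\kappa(\beta).$$

(c) *For uniformly distributed settings, every no-signalling experiment is reproduced exactly by a general model with $H(x|\Lambda)=\log F$ and $P_{\rm guess}=1/F$. It is also reproduced by an unconstrained ensemble with $H(x|\lambda)=\log\max_i m_i$.*

*Proof.* Suppose that, with probability at least $1-\delta\ge\frac12$, $x$ lies in a set of at most $N$ points determined by $\Lambda$. Conditioning on whether it does gives Fano's bound, $H(x|\Lambda)\le\log N+\kappa(\delta)$. Guessing a random point of the set gives $P_{\rm guess}\ge(1-\delta)/N$.

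(a) Adjoin to $\Lambda$ an auxiliary table, as in the last proof. It is independent of $x$ given $\Lambda$, so neither measure of freedom changes. With probability at least $1-\varepsilon$ we have $x\in S_\alpha$, and $|S_\alpha|\le F$.

(b) Theorem 1(a) gives $D\le\varepsilon$. For each $\lambda$, select the observer most likely to deviate, and let $r$ be the probability that this observer does. Let $\rho$ be the probability that at least one of the others does. Then $\rho\le(k-1)r$, and $r\rho$ is at most the probability of two or more deviations given $\lambda$.

Averaging gives $\langle\rho\rangle^2\le\langle\rho^2\rangle\le(k-1)D\le\beta^2$. So, with probability at least $1-\beta$, only the selected observer's setting can differ from $z(\lambda)$. This leaves at most $\max_i m_i$ points.

(c) The first model is that of Ref. [12]. Choose $z$ uniformly. Given $z$, choose $x$ uniformly in $\Sigma(z)$ and, independently, $\alpha$ by Lemma 1. Put $\Lambda=(z,\alpha)$. Every $x$ belongs to exactly $F$ stars, so $x$ is uniform.

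For the second model, let $\lambda_0$ fix all settings except that of an observer with the largest $m_i$. Then $D=0$, and Theorem 1(b) applies. ∎

For uniform settings, the mutual information between settings and hidden variables that quantum mechanics can demand therefore has the supremum

$$\log\frac TF\quad\text{in general},\qquad\log\frac{T}{\max_i m_i}\quad\text{for unconstrained ensembles}. \tag{5.1}$$

If a thousand observers each make one binary choice, no local model of $\mathcal E_\varepsilon$ leaves them as much as ten bits between them, once $\varepsilon$ is small enough.

## 6. Large violations and silent detectors

A *game* consists of a distribution of settings and a rule saying which pairs $(x,a)$ pass. Let $\omega$ be the highest probability of passing with a table chosen independently of the settings. Let $\omega^*$ be the supremum over quantum experiments.

**Theorem 3.** *Over games with $m_1,\dots,m_k$ settings and $\omega>0$,*

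$$\sup\frac{\omega^*}{\omega}=\frac TF .$$

*For two observers with $m$ settings this equals $m^2/(2m-1)$. For fixed $\varepsilon$, a ratio of at least $(1-\varepsilon)m/4$ is reached with only $O(\log^3m\,\log\log m)$ pairs of spins.*

*Proof.* Given a quantum $P$, use the table of Lemma 1 with a uniformly random centre. Each $x$ lies in the star with probability $F/T$. The resulting local probabilities are thus at least $(F/T)P(a|x)$, so $\omega\ge(F/T)\,\omega^*$. In the other direction, $\mathcal E_\varepsilon$ with uniform settings has $\omega^*\ge1-\varepsilon$ and $\omega\le F/T$.

For the last statement, put $g=2\lceil\log(2m)\rceil$ and use $B'=\lceil e\,g^2\ln(2m)\rceil$ blocks. In each block, mark each of the $2m$ settings independently with probability $1/g$. An observer turns to $\pm30^\circ$ in the blocks where the chosen setting is marked, and the rule for passing is unchanged. The proof of Lemma 2 excludes a cycle whenever some block marks exactly two of its vertices and these are adjacent on the cycle.

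For a cycle of length $L\le g$, one block does so with probability

$$Lg^{-2}(1-1/g)^{L-2}\ge L/(e\,g^2).$$

All blocks miss it with probability at most $(2m)^{-L}$. There are at most $m^L$ cycles of length $L$, and $\sum_{L\ge4}2^{-L}<1$. Some marking therefore excludes every cycle of length at most $g$. Fix such a marking.

Suppose that a table passes on at least $4m$ edges. Repeatedly deleting vertices of degree at most two leaves a nonempty graph of minimum degree at least three. From any of its vertices start at least $3\cdot2^{g/2-1}>2m$ non-backtracking walks of length $g/2$. Two of them end at the same vertex, so their union contains a cycle of length at most $g$. This is impossible, and hence $\omega<4/m$ for uniform settings. Blocks of $\lceil72\ln(B'/\varepsilon)\rceil$ pairs give $\omega^*\ge1-\varepsilon$. ∎

The number of outcomes in this game is quasi-polynomial in $m$. Whether a nearly linear ratio is possible with only $O(m)$ outcomes as well, as asked in Ref. [16], is not decided here.

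Now let all $m_i=m$, and let each detector fire independently with probability $\eta$. A local model is a random table, independent of the settings, whose entries may also read "silent". It must reproduce all the statistics, including the silences.

**Theorem 4.** *Every quantum experiment has such a model if and only if*

$$\eta\le\eta_*=\frac{k}{(k-1)m+1}.$$

*Proof.* **Sufficiency.** Further losses can be added locally, so take $\eta=\eta_*$. We use the protocols of Massar and Pironio [18]. What was missing there is a proof that their weights are nonnegative for every $k$.

In protocol $0$ nobody fires. In protocol $r$, for $1\le r\le k$, choose uniformly a set of $r$ active observers, one special observer among them, and a centre $z$. Draw a table by Lemma 1. The special observer always fires. Any other active observer $j$ fires exactly when $x_j=z_j$. The rest stay silent.

The settings of those who fire agree with a point of $\Sigma(z)$, so their outcomes have the correct joint distribution. The set of those who fire has a distribution that is independent of $x$ and invariant under permutations. It therefore suffices to match the distribution of its size.

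In protocol $r$ this size has the generating function $y\,w^{r-1}$, where $w=1+(y-1)/m$. We need weights $p_r\ge0$ such that

$$p_0+y\sum_{r=1}^k p_r\,w^{r-1}=(1-\eta+\eta y)^k. \tag{6.1}$$

Take $p_0=(1-\eta)^k$. At $\eta=\eta_*$ one has $\eta m-1=(1-\eta)/(k-1)$. Hence

$$\frac{1-\eta+\eta y}{1-\eta}=cw-\frac1{k-1},\qquad c=\frac{\eta m}{1-\eta}.$$

Factoring the difference of two $k$-th powers turns (6.1) into

$$\sum_{r=1}^kp_r\,w^{r-1}=\eta(1-\eta)^{k-1}\sum_{j=0}^{k-1}\Big(cw-\frac1{k-1}\Big)^{j}.$$

Its solution is

$$p_{\ell+1}=\eta(1-\eta)^{k-1}c^{\ell}\sum_{j=\ell}^{k-1}\binom j\ell\Big(\frac{-1}{k-1}\Big)^{j-\ell},\qquad 0\le\ell\le k-1. \tag{6.2}$$

This sum alternates and begins with a positive term. The ratio of the absolute values of successive terms is $(j+1)/[(j+1-\ell)(k-1)]$, which is at most 1 because $j+1\le k-1$. So $p_{\ell+1}\ge0$. Putting $y=1$ in (6.1) shows that the weights add up to one.

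**Necessity.** Suppose that $\mathcal E_\varepsilon$ has a local model at efficiency $\eta>0$. For a given table, let $R_i$ be the set of settings at which observer $i$ fires, and let $r_i=|R_i|$. Call the table *bad* if some $x\in\prod_iR_i$ fails. By (4.1) and a union bound over $x$, bad tables have probability at most $(m\eta)^k\varepsilon$.

If a table is not bad and all $r_i\ge1$, then at most one $r_i$ exceeds 1. Otherwise, after the silent entries are filled in arbitrarily, some $G_{ij}$ would contain a cycle of length four, contrary to Lemma 2. For tables that are not bad we therefore have

$$\prod_i r_i\le\frac{m}{(k-1)m+1}\sum_j\prod_{i\ne j}r_i. \tag{6.3}$$

Indeed, this is trivial if some $r_i=0$. For $(r,1,\dots,1)$ it says that $r/((k-1)r+1)\le m/((k-1)m+1)$, which holds for $r\le m$.

For bad tables the left side of (6.3) is at most $m^k$. The observed firing rates give $\langle\prod_ir_i\rangle=(m\eta)^k$ and $\langle\prod_{i\ne j}r_i\rangle=(m\eta)^{k-1}$. Averaging over tables,

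$$(m\eta)^k\le m\eta_*\,(m\eta)^{k-1}+m^k(m\eta)^k\varepsilon .$$

Thus $\eta(1-m^k\varepsilon)\le\eta_*$. For any $\eta>\eta_*$, this fails once $\varepsilon$ is small enough. ∎

## 7. Two cups of coffee, and where the conspiracy sits

Ref. [3] closes by asking whether Conway is free to throw his coffee across the room. He may be. His decision can depend on initial data that never reach the source, and Theorem 1(b) still supplies a local deterministic account of the experiment, provided that the common past fixes the other settings. The difficulty begins when Kochen, in a distant room, holds a cup as well. In an unconstrained ensemble that reproduces $\mathcal E_\varepsilon$, the two of them can both defy the prediction of their common past in at most a fraction $\varepsilon$ of the runs.

This does not refute determinism. A theory in which the common past fixes every setting has $D=0$, and none of our results excludes it. Nor do we claim that a single singlet is as demanding as $\mathcal E_\varepsilon$; Refs. [5, 6] show that it is not.

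The results do locate the conspiracy. Passing or failing is a property of recorded settings and recorded bits, so no convention about the phases of wave functions can affect it. Suppose that, when all admissible initial states are counted equally, the settings are uniform and independent of $\lambda$. By (4.3), at most a fraction $F/T$ of those states then pass. For $k$ binary choices this fraction is $(k+1)/2^k$. The theory may allow all the other initial states, but to agree with quantum mechanics it must give them a total weight of at most $\varepsilon$.

A local deterministic theory must therefore either write all settings but one into the common past, up to the errors stated above, or correlate the initial data of separate laboratories. In the second case the observers still keep no more than about $\log F$ bits of choice between them.

## References

1. J. S. Bell, Physics **1**, 195 (1964).
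2. J. Conway and S. Kochen, Found. Phys. **36**, 1441 (2006).
3. G. 't Hooft, *On the free-will postulate in quantum mechanics*, quant-ph/0701097.
4. C. H. Brans, Int. J. Theor. Phys. **27**, 219 (1988).
5. M. J. W. Hall, Phys. Rev. Lett. **105**, 250404 (2010).
6. J. Barrett and N. Gisin, Phys. Rev. Lett. **106**, 100406 (2011).
7. M. J. W. Hall and C. Branciard, *Measurement-dependence cost for Bell nonlocality: causal vs retrocausal models*, arXiv:2007.11903.
8. A. Alai, *Exact minimum measurement dependence for faithful local deterministic models of multipartite GHZ-Mermin correlations*, arXiv:2608.00124.
9. G. Pütz, D. Rosset, T. J. Barnea, Y.-C. Liang and N. Gisin, Phys. Rev. Lett. **113**, 190402 (2014).
10. I. Šupić, J.-D. Bancal and N. Brunner, *Quantum nonlocality in presence of strong measurement dependence*, arXiv:2209.02337.
11. C. Vieira, R. Ramanathan and A. Cabello, *Test of the physical significance of Bell non-locality*, arXiv:2402.00801.
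12. L. P. Thinh, L. Sheridan and V. Scarani, Phys. Rev. A **87**, 062121 (2013), arXiv:1304.3598.
13. S. Zohren and R. D. Gill, Phys. Rev. Lett. **100**, 120406 (2008); S. Zohren, P. Reska, R. D. Gill and W. Westra, EPL **90**, 10002 (2010).
14. M. Junge and C. Palazuelos, *Large violation of Bell inequalities with low entanglement*, arXiv:1007.3043.
15. E. R. Loubenets, *Upper bounds on violation of Bell-type inequalities by a multipartite quantum state*, arXiv:1108.0263.
16. H. Buhrman, O. Regev, G. Scarpa and R. de Wolf, *Near-optimal and explicit Bell inequality violations*, arXiv:1012.5043.
17. S. Laplante, M. Laurière, A. Nolin, J. Roland and G. Senno, *Robust Bell inequalities from communication complexity*, arXiv:1606.09514.
18. S. Massar and S. Pironio, *Violation of local realism vs detection efficiency*, quant-ph/0210103.
19. P. H. Eberhard, Phys. Rev. A **47**, R747 (1993); J.-Å. Larsson and J. Semitecolos, Phys. Rev. A **63**, 022117 (2001).
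20. Li, *Quantum Sharpness of the Bell Locality Setting Bound*, GitHub (December 2026), as cited in arXiv:2612.25533.
21. N. Herbert, Am. J. Phys. **43**, 315 (1975).
22. S. L. Braunstein and C. M. Caves, Ann. Phys. **202**, 22 (1990).
23. N. N. Vorob'ev, Theory Probab. Appl. **7**, 147 (1962).
24. L. Mančinska and T. Vidick, *Unbounded entanglement can be needed to achieve the optimal success probability*, ICALP 2014.
25. S. Hanneke, Q. Meng, S. Moran and A. Shaeiri, *An optimal Sauer lemma over k-ary alphabets*, arXiv:2604.12952.
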